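\documentclass[10pt]{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amsmath, amsthm}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\len}{\mathrm{len}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\vu}{\vec{u}}
\newcommand{\vv}{\vec{v}}
\newcommand{\vw}{\vec{w}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vz}{\vec{z}}
\newcommand{\vb}{\vec{b}}
\newcommand{\twoup}[2]{2^{\uparrow #1}(#2)}

\begin{document}

\title{Deciding the Separated Fragment by Copying Witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sturm, Voigt, and Weidenbach proved that first-order satisfiability is decidable for the Separated Fragment, in which no atom mixes universal variables with non-leading existential ones. We give a simpler proof. It consists of one rewrite rule, justified by the pigeonhole principle, which removes a quantifier alternation and preserves separation. Repeating the rule yields an equivalent $\exists^*\forall^*$ sentence whose matrix is a disjunction of renamed copies of the original matrix. Neither Boolean normal forms nor nested types are needed. Counting the copies gives the finite model property and the $n$-fold exponential upper bound for $n$ alternations.
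\end{abstract}

\section{Introduction}

Two of the oldest positive answers to the classical decision problem concern the Monadic Fragment~\cite{Lowenheim1915} and the Bernays--Sch\"onfinkel--Ramsey (BSR) Fragment~\cite{Bernays1928,Ramsey1930}. The first limits the arity of predicates, and the second limits the quantifier prefix to $\exists^*\forall^*$. Sturm, Voigt, and Weidenbach~\cite{SVW} found a common generalization of BSR and of relational monadic logic without equality. Their \emph{Separated Fragment (SF)} admits all arities and all prefixes, provided that no atom contains both a universal variable and a non-leading existential one. Their main theorem says that satisfiability in SF is decidable.

Two kinds of proof are known. Both appear in~\cite{SVW} and were developed further by Voigt~\cite{VoigtHierarchy,VoigtGBSR,VoigtSeparateness}. The syntactic one converts the matrix back and forth between disjunctive and conjunctive normal form, pushes all quantifiers inwards, and finally extracts them in a different order. The semantic one classifies tuples by nested sets of \emph{fingerprints}, shows by induction that tuples of the same class are interchangeable, and selects a nested system of representatives. In~\cite{SVW} the former supplies an equivalent BSR sentence, and the latter is needed for the $n$-fold exponential bound.

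In this paper both results come from a single observation. If the atoms that mention a block of existential variables are free of universal variables, then a bounded list of candidate witnesses can be drawn up before the preceding universal block is evaluated. Writing ``one of the candidates works'' as a disjunction gives a separated sentence with one alternation less, and so the step can be repeated. In detail, we obtain the following.
\begin{enumerate}[label=(\roman*)]
\item One rule translates SF into BSR (Proposition~\ref{prop:rule} and Lemma~\ref{lem:iterate}). It treats the matrix as a black box, and no dual rule for universal blocks is required.
\item Decidability follows for all of SF, with equality and constants, together with a small model property (Theorem~\ref{thm:main}). The bound on model size is no worse than the one in~\cite{SVW}, and the corresponding time bounds follow (Theorem~\ref{thm:time}).
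\item Small changes to the rule recover two later results of Voigt (Section~\ref{sec:extensions}). The main proof does not depend on this part.
\end{enumerate}
Section~\ref{sec:related} says which ideas are taken from earlier work.

\section{Preliminaries}

We work in first-order logic with equality $\approx$, and equations count as atoms. Structures have nonempty universes and interpret the symbols of the formula at hand. Distinct quantifiers bind distinct variables, and no variable is both free and bound. Tuples of variables may be empty and are also regarded as sets. The symbol $\equiv$ denotes semantic equivalence. A \emph{variant} of a formula is obtained by renaming variables.

The length $\len(\varphi)$ counts the occurrences of quantifiers, connectives, variables, and predicate, function, and constant symbols in $\varphi$. We set $\twoup{0}{a} := a$ and $\twoup{n+1}{a} := 2^{\twoup{n}{a}}$. A \emph{BSR sentence} has the form $\exists\vu\,\forall\vv.\,\chi$, where $\chi$ is quantifier-free and contains no function symbols other than constants.

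The decidability proof uses only two textbook facts, see e.g.~\cite{EFT}.

\begin{lemma}\label{lem:basic}~
\begin{enumerate}[label=(\roman*)]
\item If no variable from $\vw$ is free in $\eta$, then $\forall\vw.\,(\chi\vee\eta) \equiv (\forall\vw.\,\chi)\vee\eta$.
\item Let $\chi$ be quantifier-free. If $\forall\vv.\,\chi$ holds in a structure, with its free variables taking values in some substructure, then it holds in that substructure under the same values.
\end{enumerate}
\end{lemma}

\section{Separated Variables and Copying of Quantifier Blocks}

Following~\cite{SVW}, we say that two disjoint sets of variables are \emph{separated} in a formula if none of its atoms contains a variable from each of them. The formulas in this section may contain arbitrary function symbols and additional free variables.

We begin with the rule. The inner block $\forall\vw$ is what will allow us to apply it repeatedly.

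\begin{proposition}\label{prop:rule}
Let $\psi$ be a quantifier-free formula in which $\vy$ and $\vx\cup\vw$ are separated. Suppose that at most $k$ distinct atoms of $\psi$ contain a variable from $\vy$, and let $m := 2^k$. Then
\begin{equation}\label{eq:rule}
\forall\vx\,\exists\vy\,\forall\vw.\,\psi
\quad\equiv\quad
\exists\vy^{\,1}\ldots\vy^{\,m}\;\forall\vx\,\vw^{\,1}\ldots\vw^{\,m}.\ \bigvee_{j=1}^m \psi\bigl[\vy/\vy^{\,j},\,\vw/\vw^{\,j}\bigr],
\end{equation}
where the $\vy^{\,j}$ and $\vw^{\,j}$ are fresh copies of $\vy$ and $\vw$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic}(i), the right-hand side is equivalent to
\begin{equation}\label{eq:inner}
\exists\vy^{\,1}\ldots\vy^{\,m}\;\forall\vx.\ \bigvee_{j=1}^m \forall\vw^{\,j}.\,\psi\bigl[\vy/\vy^{\,j},\,\vw/\vw^{\,j}\bigr].
\end{equation}
This implies the left-hand side, since every disjunct implies $\exists\vy\,\forall\vw.\,\psi$.

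For the converse, fix a structure and values for the free variables. The atoms that mention $\vy$ mention neither $\vx$ nor $\vw$, so a value $\vb$ for $\vy$ determines their truth values. Call this list of truth values the \emph{fingerprint} of $\vb$. Replacing $\vb$ by a tuple with the same fingerprint changes the truth value of no atom of $\psi$, whatever the values of $\vx$ and $\vw$ are. Hence it does not change the truth value of $\forall\vw.\,\psi$.

There are at most $m$ fingerprints. Choose tuples $\vb^{\,1},\ldots,\vb^{\,m}$, with repetitions allowed, that represent all the fingerprints that occur. If the left-hand side holds, then for each value of $\vx$ some $\vb$ satisfies $\forall\vw.\,\psi$, and so does a $\vb^{\,j}$ with the same fingerprint. Thus $\vb^{\,1},\ldots,\vb^{\,m}$ are witnesses for~\eqref{eq:inner}.
\end{proof}

\begin{example}
In $\forall x_1\exists y_1\forall x_2\exists y_2.\ P(x_1,x_2)\leftrightarrow R(y_1,y_2)$ only one atom contains $y_2$. The rule, with $m=2$ and empty $\vw$, gives
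\[
\forall x_1\;\exists y_1\, y_2^1\, y_2^2\;\forall x_2.\ \bigvee_{j=1}^2 \bigl(P(x_1,x_2)\leftrightarrow R(y_1,y_2^j)\bigr).
\]
This sentence is still separated, and two of its atoms contain existential variables. A second application, with $m=4$ and $\vw = x_2$, gives the BSR sentence
\[
\exists \bigl(y_1^i\, y_2^{1,i}\, y_2^{2,i}\bigr)_{i=1,\ldots,4}\ \forall x_1\, x_2^1\ldots x_2^4.\ \bigvee_{i=1}^4\bigvee_{j=1}^2 \bigl(P(x_1,x_2^i)\leftrightarrow R(y_1^i,y_2^{j,i})\bigr).
\]
\end{example}

The general case works in the same way.

\begin{lemma}\label{lem:iterate}
Let $\varphi := \exists\vz\,\forall\vx_1\exists\vy_1\ldots\forall\vx_n\exists\vy_n\,\forall\vw.\,\psi$, where $\psi$ is quantifier-free and has at most $k\geq 1$ occurrences of atoms. Suppose that $\vy_1\cup\ldots\cup\vy_n$ and $\vx_1\cup\ldots\cup\vx_n\cup\vw$ are separated in $\psi$. Then one can compute an equivalent formula
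\[
\exists\vu\,\forall\vv.\ \psi_1\vee\ldots\vee\psi_M
\]
in which every $\psi_j$ is a variant of $\psi$ and $M\leq\twoup{n}{2k}$.
\end{lemma}

\begin{proof}
If $n\geq1$, apply Proposition~\ref{prop:rule} with $m=2^k$ to the subformula $\forall\vx_n\exists\vy_n\forall\vw.\,\psi$. The copies of $\vy_n$ join the block $\exists\vy_{n-1}$, or the block $\exists\vz$ if $n=1$. The new final block is $\forall\vx_n\vw^{\,1}\ldots\vw^{\,m}$. Separation is preserved, because each copy of a variable has the same kind of quantifier as its original. So the result again satisfies the hypotheses of the lemma, with $n-1$ in place of $n$ and $k2^k$ in place of $k$. After $n$ such steps the prefix is $\exists^*\forall^*$ and the matrix is a disjunction of variants of $\psi$.

To count them, put $k_0 := k$ and $k_{i+1} := k_i2^{k_i}$. Then $M = 2^{k_0}\cdots 2^{k_{n-1}} = k_n/k$. From $2k_i\leq 2^{k_i}$ we get $2k_{i+1}\leq 2^{2k_i}$, and hence $M\leq 2k_n\leq\twoup{n}{2k}$.
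\end{proof}

\section{Decidability of the Separated Fragment}

\begin{definition}[\cite{SVW}, Definition~7]\label{def:SF}
A sentence belongs to \emph{SF} if it has the form
\[
\exists\vz\,\forall\vx_1\exists\vy_1\ldots\forall\vx_n\exists\vy_n.\,\psi,
\]
where $\psi$ is quantifier-free, contains no function symbols other than constants, and $\vx_1\cup\ldots\cup\vx_n$ and $\vy_1\cup\ldots\cup\vy_n$ are separated in $\psi$. Equality is allowed, and the variables in $\vz$ may occur anywhere. We call $n$ the number of \emph{alternations}.
\end{definition}

The last assertion of the next theorem is the main result of Sturm, Voigt, and Weidenbach~\cite[Theorem~8]{SVW}.

\begin{theorem}\label{thm:main}
Let $\varphi$ be an SF sentence with $n$ alternations and at most $k\geq1$ occurrences of atoms. Then $\varphi$ can be effectively translated into an equivalent BSR sentence. Every model of $\varphi$ has a substructure that satisfies $\varphi$ and has at most
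\[
N := \len(\varphi)\cdot\twoup{n}{2k}
\]
elements. Consequently, the satisfiability problem for SF is decidable.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:iterate}, with empty $\vw$, gives an equivalent BSR sentence $\exists\vu\,\forall\vv.\ \psi_1\vee\ldots\vee\psi_M$. Delete its vacuous quantifiers. Each $\psi_j$ contains at most $\len(\varphi)$ variables and constants altogether, so $|\vu|$ plus the number of constants is at most $M\cdot\len(\varphi)\leq N$.

In a model of $\varphi$, collect witnesses for $\vu$ and the values of the constants. If there are none, take one arbitrary element. As there are no other function symbols, these elements form a substructure. By Lemma~\ref{lem:basic}(ii) it satisfies the BSR sentence, and therefore $\varphi$. Satisfiability can thus be decided by inspecting the finitely many structures with at most $N$ elements, up to isomorphism.
\end{proof}

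\subsection{Model size and time complexity}

If $k\geq1$ is the exact number of atom occurrences and $\varphi$ has a quantifier, then $2k\leq\len(\varphi)$, because $k$ atoms need $k-1$ connectives. Hence $N\leq\len(\varphi)\cdot\twoup{n}{\len(\varphi)}$. For $n\geq 1$ this is below the bound $\len(\varphi)+n\cdot\len(\varphi)\cdot\bigl(\twoup{n}{\len(\varphi)}\bigr)^n$ derived in~\cite[Section~4.1.2]{SVW}. Theorems~14 and~17 of that paper now follow in the usual way.

\begin{theorem}\label{thm:time}
Satisfiability of SF sentences of length $\ell$ with $n\geq1$ alternations can be decided nondeterministically in time $\twoup{n}{O(\ell^2)}$. For SF sentences with prefix $\exists^*\forall^*\exists^*$ the problem is NEXPTIME-complete.
\end{theorem}

\begin{proof}
Use Theorem~\ref{thm:main} with $k=\ell$. Guess a structure with at most $N$ elements and evaluate the original sentence in it. Arities and the number of variables are at most $\ell$, so this takes time $N^{O(\ell)}$. The bound follows from $N\leq\bigl(\twoup{n}{2\ell}\bigr)^2$ and the inequality $\bigl(\twoup{n}{a}\bigr)^b\leq\twoup{n}{ab}$, which holds for all positive integers $n,a,b$.

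For $n=1$ this gives membership in NEXPTIME. Lewis~\cite{Lewis1980} proved that satisfiability of relational $\exists^*\forall^*$ sentences is NEXPTIME-hard, and these sentences belong to SF with $n=1$ and empty $\vy_1$.
\end{proof}

\subsection{Extensions of the method}\label{sec:extensions}

Voigt~\cite{VoigtHierarchy} showed that the height of the tower depends only on how many existential blocks interact. This can be seen by letting a block jump further.

\begin{proposition}\label{prop:degree}
Let $\varphi$ and $k$ be as in Theorem~\ref{thm:main}. Suppose that $\vy_1\cup\ldots\cup\vy_n$ is partitioned into pairwise separated groups, each of which meets at most $d$ of the blocks $\vy_1,\ldots,\vy_n$. If $\varphi$ is satisfiable, then it has a model with at most $\len(\varphi)\cdot\twoup{d}{2k}$ elements.
\end{proposition}

\begin{proof}
Equivalence~\eqref{eq:rule} remains true if $\forall\vx$ is replaced on both sides by an arbitrary quantifier prefix over $\vx$. Indeed, the disjunction in~\eqref{eq:inner} always implies $\exists\vy\,\forall\vw.\,\psi$, and under $\vb^{\,1},\ldots,\vb^{\,m}$ the two are equivalent for every value of $\vx$.

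Take a group $G$ that meets the last nonempty block among $\vy_1,\ldots,\vy_n$. Let $\vy$ be its part in that block, and place $\vy$ at the end of the block. Use the rule to move $\vy$ into the nearest earlier block that meets $G$, or into $\vz$ if there is none. This is allowed because every variable passed over is universal or belongs to another group. In the first case, count the copies of $\vy$ as members of $G$. Separation is preserved. The variables of the other groups are not copied, and the set of atoms containing them does not change.

Repeat this until the prefix is $\exists^*\forall^*$. Each group is moved at most $d$ times. With $k_i$ as in the proof of Lemma~\ref{lem:iterate}, a group that has been moved $i$ times occurs in at most $k_i$ distinct atoms, so its next move can use $m=2^{k_i}$. In total, the number of existential variables grows by a factor of at most $k_d/k\leq\twoup{d}{2k}$. Now take a substructure as in Theorem~\ref{thm:main}.
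\end{proof}

The case $d=1$ gives exponential models, and hence membership in NEXPTIME, for relational monadic sentences without equality and for SF sentences whose existential blocks are pairwise separated. It thus covers~\cite[Theorem~15]{SVW} as well.

Voigt~\cite{VoigtGBSR} also extended SF to the \emph{generalized BSR fragment}. Its members are the sentences in the next proposition for which $\vx_{n+1}$ is empty. Here it suffices to refine the fingerprint.

\begin{proposition}\label{prop:gbsr}
Let $\varphi := \forall\vx_1\exists\vy_1\ldots\forall\vx_n\exists\vy_n\forall\vx_{n+1}.\,\psi$ be a sentence, where $\psi$ is quantifier-free and has no function symbols other than constants. Suppose that its atoms can be partitioned into possibly empty sets $\At_0,\ldots,\At_n$ such that
\begin{enumerate}[label=(\alph*)]
\item the variables of $\At_i$ lie in $\vy_1\cup\ldots\cup\vy_i\cup\vx_{i+1}\cup\ldots\cup\vx_{n+1}$, and
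\item no universal variable occurs in two different sets $\At_i$.
\end{enumerate}
Then $\varphi$ can be effectively translated into an equivalent BSR sentence.
\end{proposition}

\begin{proof}
Let $n\geq1$ and consider the subformula $\forall\vx_n\exists\vy_n\forall\vx_{n+1}.\,\psi$. Fix a structure and values for its free variables. Split $\vx_{n+1}$ into the variables $\vw'$ that occur in $\At_n$ and the rest $\vw''$. The atoms in $\At_n$ avoid $\vx_n\cup\vw''$, and all other atoms avoid $\vy_n\cup\vw'$.

Define the fingerprint of a value $\vb$ for $\vy_n$ to be the set of truth assignments to $\At_n$ that arise as $\vw'$ varies. For all values of $\vx_n$ and $\vw''$, the truth value of $\forall\vw'.\,\psi$ depends on $\vb$ only through this fingerprint. The proof of Proposition~\ref{prop:rule} therefore yields~\eqref{eq:rule} for the subformula, with $m = 2^{2^{|\At_n|}}$.

If $n=1$, the result is a BSR sentence. Otherwise, put every copied atom into the set of its original and merge $\At_n$ into $\At_{n-1}$. Then (a) and (b) hold with $n-1$ in place of $n$, and we repeat.
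\end{proof}

\section{Related and Future Work}\label{sec:related}

The fragment and the decidability and complexity results proved here are due to Sturm, Voigt, and Weidenbach~\cite{SVW} and to Voigt~\cite{VoigtHierarchy,VoigtGBSR}. Our contribution is the proof, and with it the form of the translation in Lemma~\ref{lem:iterate}.

The closest earlier argument is \emph{range-restricted Skolemization}~\cite[Sections~4.1.1 and~4.1.3]{SVW}, which adapts the classical small model argument for monadic logic. We take from it the term fingerprint and the idea of keeping one witness per fingerprint. There the idea is applied to a pair $\forall\vx\,\exists\vy$ directly in front of a quantifier-free formula. The witnesses are named by new constant or function symbols, which gives an equisatisfiable sentence, and several interacting blocks are handled by nesting the fingerprints. Copies of an existential block occur in~\cite[Proposition~3]{SVW}, one for each clause of a normal form.

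Proposition~\ref{prop:rule} differs in two respects. It tolerates an inner universal block, and it expresses the choice of a witness by a disjunction of copies of the whole matrix. Together these make its output a valid input for the next step. The copied atoms then carry the information that nested fingerprints would otherwise have to record. The resulting matrix resembles a Herbrand disjunction, although Herbrand's theorem is not used.

The syntactic proofs in~\cite{SVW,VoigtHierarchy,VoigtGBSR,VoigtSeparateness} push quantifiers inwards through Boolean normal forms, a technique that goes back to Behmann~\cite{Behmann1922}. The semantic proof in~\cite{VoigtGBSR} works with fingerprints and uniform strategies. The tower of exponentials is unavoidable in any of these approaches, ours included: Voigt~\cite{VoigtHierarchy} proved that satisfiability in SF is non-elementary, and that so is the length of the shortest equivalent BSR sentences.

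For the generalized BSR fragment, our proof spends two exponentials per alternation and does not reach the sharper bound of~\cite{VoigtGBSR}. It would be interesting to know whether a variant of the rule does. One may also ask whether the other separated fragments of~\cite{VoigtSeparateness} can be reduced to their classical counterparts by copying witnesses.

\end{document}
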